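# A limit on the width of miscibility gaps in charge-stabilised colloidal suspensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volume-term theories predict that a suspension of like-charged colloids in a monovalent electrolyte can coexist with almost pure brine. I show that this is impossible in the full nonlinear, many-centre Poisson-Boltzmann theory, with the thermal motion of the macroions treated exactly. For every charge, radius and positive salt concentration, two coexisting phases differ in density by a factor less than 30. At high osmotic pressure the bound tends to $(5/3)^{3/2}\approx2.15$. The proof places the free energy between that of the spherical cell model and an average of cell free energies over the radii of a Wigner-Seitz polyhedron. A weaker universal bound holds with charge regulation. For sufficiently large macroions at fixed $\kappa a$ and $Zl_B/a$, and a dense phase of fixed volume fraction, the factor $(5/3)^{3/2}$ is also proved in the primitive model itself, with no mean-field approximation.

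## I. Introduction

Reports of voids in deionised colloidal suspensions raised the question of whether electrostatics alone can hold like-charged particles together. Van Roij, Dijkstra and Hansen [1] and Warren [2] argued that it can, through density-dependent volume terms in a linearised free energy. Warren found a closed-loop miscibility gap at finite salt concentration, in which the dilute phase typically contains a negligible amount of colloid. He interpreted the gap as the result of an attraction among many macroions, of order $10^4$.

Later work cast doubt on the linearisation. In the spherical cell model the instability appears in linearised versions of Poisson-Boltzmann (PB) theory and is absent from the nonlinear one [3]. Téllez and Trizac proved that the nonlinear cell model has a positive bulk modulus [4]. It was also proved that two identical particles repel in PB theory [5].

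These results do not decide the question for a suspension. The cell model assigns the same volume to every macroion, and the pair theorems do not control many-body forces, of which the three-body part is attractive [6]. Indeed, Zoetekouw and van Roij found wide density gaps in an approximate treatment of the nonlinear many-centre problem [7], whereas other treatments with renormalised charges find little or no instability [8].

Here I bound the width of any gap without approximating the many-body problem. Let $G>1$ be the ratio of the macroion densities in two coexisting phases. Let $z$ be the osmotic pressure per macroion of the denser phase, in units of $kT$. There are three results.

**(A)** In nonlinear PB theory, for all values of the parameters, $G<30$. Moreover $G<10$ if $z\ge4.1$, $G<5$ if $z\ge17$, $G<3$ if $z\ge68$, and $G<2.2$ if $z\ge340$.

**(B)** With charge regulation, arbitrary ionic valences and arbitrary macroion permittivity, the mean-field theory still has $G<170$.

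**(C)** Consider the primitive model with hard-sphere ions of diameter $d$. Let $\kappa a$, $Zl_B/a$ and $d/l_B$ range over compact subsets of $(0,\infty)$, and fix $\phi_0>0$. If $a/l_B$ is large enough, every coexistence whose denser phase has volume fraction at least $\phi_0$ has $G<(5/3)^{3/2}$.

Section II defines the mean-field model and bounds its free energy. Section III derives (A) and (B), and Section IV derives (C). The appendices compare the results with earlier work.

## II. A many-centre model for colloidal suspensions

Take $N$ hard macroions of radius $a$, lying wholly inside a box $\Lambda$ of volume $V$. Each carries a uniform surface charge $Z>0$. The box exchanges ions with a reservoir containing monovalent ions of each sign at density $c>0$. The Bjerrum length is $l_B$, and $\kappa^2=8\pi l_Bc$. Energies are in units of $kT$, and potentials in units of $kT$ per elementary charge. The permittivity relative to the solvent is $\epsilon(\mathbf r)=1$ in the fluid and $\epsilon_m\in[0,1]$ inside the macroions. Ref. [2] has $\epsilon_m=1$.

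For macroion positions $X$, the PB free energy has the standard variational form [9]

$$
W(X)=\sup_\psi\Big\{Z\sum_i\bar\psi_i-\int_\Lambda\frac{\epsilon|\nabla\psi|^2}{8\pi l_B}-\int_{\rm fluid}p(\psi)\Big\},\qquad p(\psi)=2c(\cosh\psi-1). \tag{1}
$$

Here $\bar\psi_i$ is the mean of $\psi$ over the surface of macroion $i$. No boundary condition is imposed on the trial functions, so the maximiser solves the nonlinear PB equation with zero normal field at the walls. Apart from the reservoir term, $-2c$ times the fluid volume, $W$ is the whole grand potential of the ions. It includes all volume terms and all many-body interactions.

The free energy per macroion at specific volume $v=V/N$ is

$$
F(v)=-\lim_{N\to\infty}\frac1N\log Q_N,\qquad Q_N=\frac1{N!}\int e^{-W(X)}\,dX, \tag{2}
$$

where the integral is over non-overlapping configurations. One has $W\ge0$. Also, when two boxes are joined, $W$ is at most the sum of its two previous values, because the trial functions must now match at the common face. The usual subadditivity argument [10] therefore shows that the limit exists and is convex in $v$.

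Coexisting phases have the same salt chemical potential, and hence the same $c$. A tie line is thus an interval on which $F$ is linear:

$$
F(v)=\mu-Pv\quad(v_1\le v\le v_2),\qquad G=v_2/v_1,\qquad z=Pv_1. \tag{3}
$$

The slope gives the osmotic pressure $P$. Nothing is assumed about the structure of either phase.

### A. The spherical cell

Write $v_R=4\pi R^3/3$. For $R>a$ the cell free energy is

$$
e(R)=\max_u\Big\{Zu(a)-\int_a^R w\,4\pi r^2dr\Big\},\qquad w=\frac{u'^2}{8\pi l_B}+p(u). \tag{4}
$$

The maximiser satisfies

$$
(r^2u')'=\kappa^2r^2\sinh u,\qquad a^2u'(a)=-Zl_B,\qquad u'(R)=0 .
$$

Integration inwards from $R$ shows that $u$ is positive and decreasing. Consequently

$$
w(r)\ge\Pi(R):=p(u(R))>0 . \tag{5}
$$

I shall need the fact that *$R^2\Pi(R)$ is strictly decreasing*. To see this, put $u(r)=u(R)+y(s)$ with $s=r/R$, and let $q=-s^2y'$. Then

$$
q(s)=\int_s^1(\alpha\cosh y+\beta\sinh y)\,\sigma^2d\sigma,\qquad y(s)=\int_s^1\frac{q}{\sigma^2}\,d\sigma,\qquad q(a/R)=\frac{Zl_B}{R}. \tag{6}
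$$

The coefficients are $\alpha=(\kappa R)^2\sinh u(R)$ and $\beta=(\kappa R)^2\cosh u(R)$. In terms of $J=4\pi l_BR^2\Pi$ they read

$$
\alpha=\big[J^2+2J(\kappa R)^2\big]^{1/2},\qquad \beta=J+(\kappa R)^2 .
$$

Suppose that $\tilde R>R$ and $\tilde J\ge J$. Then $\tilde\alpha>\alpha$ and $\tilde\beta>\beta$. Iterating the two integral equations from $y=0$ gives $\tilde q\ge q$ on $[a/R,1]$. Since $\tilde q$ decreases with $s$,

$$
Zl_B/\tilde R=\tilde q(a/\tilde R)\ge\tilde q(a/R)\ge q(a/R)=Zl_B/R .
$$

This contradicts $\tilde R>R$ and proves the assertion.

### B. A lower bound on the free energy

Fix $R>a$ and any configuration $X$. Let $s(\mathbf r)$ be the distance from $\mathbf r$ to the nearest macroion centre, truncated to the interval $[a,R]$. Use the trial potential

$$
\psi(\mathbf r)=u(s(\mathbf r)) \tag{7}
$$

in Eq. (1). It is constant inside the macroions, so $\epsilon_m$ does not enter.

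In the fluid, the two integrands in Eq. (1) add up to $\Pi+[w(s)-\Pi]$. The bracket is non-negative by Eq. (5), and it vanishes farther than $R$ from every centre. Its integral is therefore at most $N$ times its integral over one complete cell. It follows that

$$
W(X)\ge Ne(R)-\Pi(R)(V-Nv_R). \tag{8}
$$

The same calculation for one macroion at the centre of a sphere of radius $\tilde R$ gives

$$
e(\tilde R)\ge e(R)-\Pi(R)(v_{\tilde R}-v_R).
$$

Thus $e$ is convex in the cell volume, with slope $-\Pi$, as is known [4,11]. Section II A gives more, since $de/dR=-4\pi R^2\Pi$. *The function $e$ is decreasing and strictly convex, both in the cell volume and in the cell radius.*

Now choose $v_R=v$ in Eq. (8), so that $W\ge Ne(R)$. Dropping the hard-core restriction in Eq. (2) gives

$$
F(v)\ge e(R)-\log v-1,\qquad v=v_R. \tag{9}
$$

### C. An upper bound on the free energy

Suppose each macroion lies in its own convex cell. Let $L_i(\omega)$ be the distance from its centre to the cell boundary in the direction $\omega$. In Eq. (1), discard the integrals over the macroion interiors and over any space outside the cells. Discard also the tangential part of $|\nabla\psi|^2$ about each centre. These steps can only increase the functional.

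What remains is an average of independent radial problems, one for each ray, and each has the form (4). Hence

$$
W(X)\le\sum_i\int\frac{d\omega}{4\pi}\,e(L_i(\omega)). \tag{10}
$$

For the cells I take translates of the truncated octahedron $K$ of volume $v=v_R$, which is the Wigner-Seitz cell of the body-centred cubic (bcc) lattice. Let each macroion centre be uniformly distributed in the concentric copy $bK$ of its cell, where $0<b<1$. Write the ray length as $R\ell$, and let $\langle\cdot\rangle$ denote the average over direction and displacement.

Restrict Eq. (2) to these configurations and apply Jensen's inequality. The result is

$$
F(v)\le\langle e(R\ell)\rangle-\log(b^3v), \tag{11}
$$

provided every ray is longer than $a$. To fit $N$ whole cells into a finite box, one first makes them slightly smaller and then removes the difference after taking $N\to\infty$.

The distribution of $\ell$ is purely geometrical. For unit cubic lattice constant, $K$ is the set $\max_j|x_j|\le\frac12$, $\sum_j|x_j|\le\frac34$. It has volume $1/2$, inradius $\sqrt3/4$, circumradius $\sqrt5/4$ and mean square radius $19/128$. Define

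$$
\ell_*=\Big(\frac{\pi\sqrt3}{8}\Big)^{1/3}\approx0.879441,\qquad \gamma=\sqrt{5/3},\qquad M=\frac{95}{384}\Big(\frac{8\pi}{3}\Big)^{2/3}\approx1.020481 .
$$

Seen from a point of $bK$, the cell contains $(1-b)K$ and is contained in $(1+b)K$. Computing its volume and second moment in polar coordinates about that point, one obtains

$$
(1-b)\ell_*\le\ell\le(1+b)\gamma\ell_*,\qquad\langle\ell^3\rangle=1,\qquad\langle\ell^5\rangle=M(1+b^2). \tag{12}
$$

These moments bound the mean ray length. Note the identities

$$
\ell^3-3\ell+2=(\ell-1)^2(\ell+2),\qquad 3\ell^5-5\ell^3+2=(\ell-1)^2(\ell+2)\,H(\ell),
$$

where $H(\ell)=3\ell^2+4-6/(\ell+2)$ is positive and increasing. Replace $H(\ell)$ by its smallest value and average. This gives

$$
\langle\ell\rangle\ge m:=1-\frac{M(1+b^2)-1}{H((1-b)\ell_*)}. \tag{13}
$$

## III. Phase behaviour

The mechanism is easiest to see if the macroion entropy is omitted and $b=0$. Suppose a tie line spans a volume ratio $\gamma^3$. Then there is a bcc crystal all of whose rays correspond to cell volumes lying on the tie line. By Eq. (9) the tie line lies on or above the chord of $e$. By strict convexity the crystal lies below that chord, so the tie line cannot be the equilibrium state. I now restore the entropy.

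### A. An inequality for tie lines

Fix $b$ and define

$$
\lambda=\gamma\,\frac{1+b}{1-b},\qquad x=\frac1{(1-b)\ell_*},\qquad t=\frac{xm-1}{\lambda-1}. \tag{14}
$$

For the values of $b$ used below, $0<t<1$. Suppose that a tie line has $G\ge\lambda^3$, and let $R_1>a$ be the cell radius corresponding to $v_1$. Equations (3) and (9), applied at $v_1$ and at $\lambda^3v_1$, give

$$
\begin{aligned}
e(R_1)&\le\mu-z+1+\log v_1,\\
e(\lambda R_1)&\le\mu-z\lambda^3+1+\log v_1+3\log\lambda .
\end{aligned} \tag{15}
$$

Next apply Eq. (11) at $R=xR_1$, which also lies on the tie line. By Eq. (12), all ray lengths are between $R_1$ and $\lambda R_1$. Since $e$ is convex in the radius, it lies below its chord on this interval. The chord is decreasing, so Eq. (13) gives

$$
\mu-zx^3\le(1-t)\,e(R_1)+t\,e(\lambda R_1)-\log v_1-3\log(bx).
$$

On inserting Eq. (15), both $\mu$ and $v_1$ cancel. One is left with

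$$
zB\le A,\qquad A=1-3\log(bx)+3t\log\lambda,\qquad B=1+t(\lambda^3-1)-x^3. \tag{16}
$$

The numbers $A$ and $B$ depend only on $b$. Therefore, when $B>0$, *a tie line with $z>A/B$ must have $G<\lambda^3$*. Table I evaluates these closed-form expressions.

**Table I.** Constants in Eq. (16). The second and last columns are rounded upwards.

| $b$ | $\lambda^3$ | $x$ | $m$ | $t$ | $A$ | $B$ | $A/B$ |
|---|---|---|---|---|---|---|---|
| 0.41 | 29.37 | 1.9273 | 0.9208 | 0.3715 | 2.962 | 4.380 | 0.677 |
| 0.25 | 9.97 | 1.5161 | 0.9724 | 0.4118 | 4.857 | 1.205 | 4.04 |
| 0.139 | 4.99 | 1.3207 | 0.9887 | 0.4319 | 6.779 | 0.4159 | 16.4 |
| 0.055 | 2.995 | 1.2033 | 0.9940 | 0.4444 | 9.633 | 0.1439 | 67.1 |
| 0.003 | 2.191 | 1.1405 | 0.9951 | 0.4518 | 18.39 | 0.0544 | 339 |

The last four rows are the pressure-dependent statements in (A). As $b\to0$, the constant $B$ tends to a positive limit, about $0.05$, while $A$ grows only as $3\log(1/b)$. The bound on $G$ thus approaches $\gamma^3$ exponentially fast as $z$ increases.

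### B. The pressure on a wide tie line

To use the first row one needs a lower bound on $z$. This follows from an analogue of Teller's no-binding theorem [12].

Let $X$ and $Y$ be two groups of macroions in the same box, with no overlaps. Take trial potentials $\psi_X$ and $\psi_Y$ for the separate groups. Both may be assumed non-negative, since replacing $\psi$ by $|\psi|$ does not lower the functional (1). For the combined system use $\psi=\max(\psi_X,\psi_Y)$.

None of the surface terms decreases. At almost every point, $\psi$ and its gradient coincide with those of one of the two original functions. Adding macroions cannot raise the integrands at that point, because it removes $p$ and replaces $\epsilon=1$ by $\epsilon_m\le1$. The integrals for $\psi$ are therefore at most the sum of those for $\psi_X$ and $\psi_Y$, and

$$
W(X\cup Y)\ge W(X)+W(Y).
$$

Hence $(2N)!\,Q_{2N}\le(N!\,Q_N)^2$, which in the limit is $F(v)\ge F(2v)+\log2$. Taking $v=v_1$ in Eq. (3) shows that

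$$
G\ge2\quad\Longrightarrow\quad z\ge\log2>0.693 . \tag{17}
$$

This exceeds the threshold $0.677$ in the first row of Table I. Thus $G<30$ on every tie line, which completes the proof of (A).

### C. Charge regulation and other electrolytes

Warren, following Langmuir, asked what happens when the surface charge can adjust to the macroion density [2]. In the usual description, $Z\bar\psi_i$ is replaced by the surface average of a smooth concave function $g(\psi)$. An electrolyte of arbitrary valences $z_j$ is described by

$$
p(\psi)=\sum_jc_j(e^{-z_j\psi}-1),\qquad \sum_jc_jz_j=0 .
$$

This function is convex, with minimum $p(0)=0$. I also allow any $\epsilon_m\ge0$.

Integration inwards still shows that the cell potential moves away from zero, so $w\ge\Pi$ still holds. The proofs of Eqs. (8)–(11), and of convexity in the cell volume, are then unchanged. I shall not use convexity in the radius or Eq. (17).

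Suppose that $G\ge170$, and take $v=27v_1$ and $b=0.62$. By Eq. (12), the ray volumes $v\ell^3$ lie between $1.007v_1$ and $168.1v_1$, and their mean is $v$. Bound $e$ by its chord in the volume over $[v_1,170v_1]$. Then use Eq. (9) at the two ends and Eq. (11) at $v$. The terms in $\mu$ and $P$ cancel, leaving

$$
\log27\le1+\tfrac{26}{169}\log170-3\log0.62 .
$$

The left side exceeds $3.29$ and the right side is below $3.23$. This contradiction proves (B).

## IV. Beyond mean field

I now turn to the primitive model, from which Ref. [2] starts. The permittivity is uniform. The ions are hard spheres of diameter $d$ and charge $\pm1$, each species having activity $c$, and I again write $\kappa^2=8\pi l_Bc$. The energy is $U=\sum_{i<j}q_iq_jl_B/r_{ij}$, summed over all particles.

Let $\Xi_N$ be the partition function for $N$ macroions in a cube, summed over all numbers of ions. Define

$$
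F_{\rm PM}(v)=-\lim_{N\to\infty}\frac1N\log\Xi_N+2c(v-v_a)+\frac{Z^2l_B}{2a}. \tag{18}
$$

The added terms are linear in $v$ and do not affect coexistence. The existence of thermodynamics for Coulomb systems is treated in Ref. [13]. The bounds below hold for the upper and lower limits separately.

Set $a=1$ and $l_B=h^2$. In the regime of (C), $Z$ and $c$ are of order $h^{-2}$, and $d=\tau h^2$ with $\tau$ of order one. The function $h^2e(R)$ depends only on $R$, $\kappa a$ and $Zl_B/a$. The symbol $C$ will denote constants that are uniform for small $h$, for bounded $R\ge1.1$, and over the compact parameter ranges. I shall show that

$$
e(R)-C/h\ \le\ F_{\rm PM}(v_R)\ \le\ \langle e(R\ell)\rangle+C/h . \tag{19}
$$

The average now has $b=0$, and the upper bound is asserted for $R\ell_*\ge1.1$.

Both halves use the Coulomb energy of a charge distribution $\varrho$, in the form

$$
\mathcal E[\varrho]=\frac{l_B}2\iint\frac{\varrho(\mathbf r)\varrho(\mathbf r')}{|\mathbf r-\mathbf r'|}
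=\sup_\psi\int\Big(\varrho\psi-\frac{|\nabla\psi|^2}{8\pi l_B}\Big). \tag{20}
$$

### A. The lower bound

I use Onsager's smearing argument, with radii that depend on the nearest-neighbour distance [14]. Spread each macroion charge over a sphere of radius $1-h$. Spread ion $j$ over a sphere of radius $t_j$, equal to the smaller of $h$ and half the distance to the nearest other ion. These spheres bound disjoint balls. By Newton's theorem,

$$
U=\mathcal E[\varrho]-\frac{NZ^2l_B}{2(1-h)}-\sum_j\frac{l_B}{2t_j}.
$$

Let $n_c$ count the ions that have another ion closer than $2h$. Since $t_j\ge d/2$, the last sum is at most $h/2$ per ion plus $n_c/\tau$.

Insert the potential (7) into Eq. (20), cutting it off in a layer outside the box at a cost $o(N)$. Its gradient is bounded by $Zl_B$, so smearing changes the potential seen by an ion by at most $Ch$. Therefore

$$
U\ge NZu(1)-\int_\Lambda\frac{|\nabla\psi|^2}{8\pi l_B}-\frac{NZ^2l_B}2-\frac{CN}h+\sum_j\big[q_j\psi(\mathbf r_j)-Ch\big]-\frac{n_c}\tau-o(N). \tag{21}
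$$

Now drop the ionic hard cores and sum over the ions. The last two ionic terms in Eq. (21) contribute $e^{I}\,\mathbb E[e^{n_c/\tau}]$. The expectation is over Poisson ions in the fluid with densities $c\,e^{\mp\psi+Ch}$, and their total mean number satisfies

$$
I\le2c(V-Nv_a)+\int_{\rm fluid}p(\psi)+CV/h .
$$

To bound the expectation, take eight grids of cubes of side $4h$, shifted by $0$ or $2h$ in each coordinate. Two ions closer than $2h$ share a cube in at least one grid. So $n_c$ is at most the sum, over all grids, of the occupancies $k$ of those cubes with $k\ge2$.

A cube has mean occupancy at most $Ch$. Apply Hölder's inequality to the eight grids. Within each grid the cubes are independent, and each contributes a factor of at most

$$
1+\sum_{k\ge2}\frac{(Ch\,e^{8/\tau})^k}{k!}\le1+Ch^2 .
$$

There are at most $CV/h^3$ cubes, so $\log\mathbb E[e^{n_c/\tau}]\le CV/h$.

The terms containing $\psi$ now combine into the functional (1), evaluated on the potential (7). By Section II B this is at least $Ne(R)$. The integration over macroion positions contributes at most $V^N/N!$. This proves the lower bound in Eq. (19).

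### B. The upper bound

Place $N$ bcc cells in the box as before. Along each ray, solve the cell problem with core radius $a'=1+3h$ and outer radius $R\ell$. Define $n_\pm=c\,e^{\mp u}$ on the ray for $r>a'$. Put $n_\pm=0$ for $r<a'$, and $n_\pm=c$ outside all the cells. Let $\varrho_0$ consist of $n_+-n_-$ together with shells of charge $Z$ and unit radius at the lattice sites.

Define a radial field $\mathbf E$ in each cell, equal to $-u'$ for $r>a'$, to $Zl_B/r^2$ for $1<r<a'$, and to zero elsewhere. It vanishes on the cell boundaries, so $\nabla\cdot\mathbf E=4\pi l_B\varrho_0$. Equation (20) then gives $\mathcal E[\varrho_0]\le\int|\mathbf E|^2/8\pi l_B$.

Multiplying the cell equation by $u$ and integrating yields the dual form of Eq. (4),

$$
e=\int\Big\{\frac{u'^2}{8\pi l_B}+\sum_\pm\Big(n_\pm\log\frac{n_\pm}c-n_\pm+c\Big)\Big\}4\pi r^2dr .
$$

The linearised cell problem is positive definite, so $h^2e$ depends smoothly on the core radius. Replacing $a'$ by $1$ therefore costs at most $C/h$ per macroion. The same is true of the field energy in $1<r<a'$. Thus

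$$
\mathcal E[\varrho_0]+\int_\Lambda\sum_\pm\Big(n_\pm\log\frac{n_\pm}c-n_\pm\Big)\le N\langle e(R\ell)\rangle-2c(V-Nv_a)+\frac{CV}h . \tag{22}
$$

It remains to realise these densities by an allowed trial state. Tile the box with cubes of side $h$, ignoring a boundary layer of volume $o(N)$. For each cube let $\nu_\pm=\int_{\rm cube}n_\pm\le Ch$ and $\nu=\nu_++\nu_-$. Independently in each cube, place a single ion of sign $\pm$ with probability $\nu_\pm$, and otherwise leave the cube empty. Distribute this ion uniformly over the concentric cube of side $h-d$.

Distribute each macroion centre independently and uniformly within distance $h$ of its site. An occupied cube is at least $1+(3-\sqrt3)h$ from every site. Hence no hard cores overlap when $h$ is small.

Let $\bar\varrho$ be the mean ionic charge plus the shells at the lattice sites. Independence and Newton's theorem give

$$
\langle U\rangle\le\mathcal E[\bar\varrho]-NZ^2l_B/2,
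$$

since the self-energies of the cubes are positive and have to be subtracted.

The difference $f=\bar\varrho-\varrho_0$ has zero mean on every cube, and $|f|\le C/h^2$. Poincaré's inequality on each cube, used in Eq. (20), gives $\mathcal E[f]\le Cl_Bh^2\int f^2\le CV$. Now $\mathcal E^{1/2}$ is a norm and $\mathcal E[\varrho_0]\le CV/h^2$. It follows that

$$
\mathcal E[\bar\varrho]\le\mathcal E[\varrho_0]+CV/h .
$$

The entropic contribution of one cube to the Gibbs variational principle is

$$
(1-\nu)\log(1-\nu)+\sum_\pm\nu_\pm\log\frac{\nu_\pm}{c(h-d)^3}
\le\int_{\rm cube}\sum_\pm\Big(n_\pm\log\frac{n_\pm}c-n_\pm\Big)+Ch^2 .
$$

Here I have used Jensen's inequality, $(1-\nu)\log(1-\nu)\le-\nu+\nu^2$, and $d/h=\tau h$. The errors sum to at most $CV/h$. The macroions contribute $-N\log(4\pi h^3/3)\le CN/h$. Adding the energy and the entropy and using Eq. (22) proves the upper bound in Eq. (19).

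### C. The width of the gap

Suppose that $F_{\rm PM}$ is linear on $[v_1,\gamma^3v_1]$, and that the volume fraction at $v_1$ is at least $\phi_0$. Then $R_1$ is bounded above, and close packing ensures that $R_1\ge1.1$. Let $\bar e$ be the chord of $e$, linear in the volume, over this interval.

The lower bound in Eq. (19), applied at the two ends, gives $F_{\rm PM}\ge\bar e-C/h$ throughout the interval. Apply the upper bound at $R=R_1/\ell_*$. All rays then lie between $R_1$ and $\gamma R_1$, and $\langle\ell^3\rangle=1$. Hence

$$
\big\langle\bar e(R\ell)-e(R\ell)\big\rangle\le2C/h . \tag{23}
$$

The left side equals $\delta/h^2$, where $\delta$ depends only on $R_1$, $\kappa a$ and $Zl_B/a$. Strict convexity makes $\delta$ positive. It is also continuous, so it has a positive minimum over the compact parameter ranges. Equation (23) therefore fails for all sufficiently small $h$. This proves (C).

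## V. General discussion

A void is a region in which the colloid density is negligible compared with that of the surrounding phase. Result (A) excludes equilibrium voids throughout nonlinear PB theory. The mean spacings in two coexisting phases cannot differ by more than a factor of $3.1$. The prediction of coexistence with nearly pure brine in Ref. [2] must therefore come from the additional approximations made there. Result (B) shows that ordinary charge regulation does not restore it.

Result (C) tests the prediction in the original model, with ion correlations included. Its scaling is the one followed in Ref. [2], where $a/l_B$ is increased from about 35 to about 700 at $Zl_B/a=7.2$. The computed gap there stays at roughly the same $\kappa a$ and volume fraction. In the primitive model, no gap with $G\ge(5/3)^{3/2}$ survives as $a/l_B\to\infty$ at fixed values of these parameters.

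The results have limits. They do not exclude narrow first-order transitions, and freezing is expected to provide one. Nor do they exclude a gas-liquid transition whose tie lines all obey the bounds. I do not expect the constants to be optimal. In (C), I have not evaluated the threshold for $a/l_B$, and the case in which both volume fractions tend to zero is not covered. Strong ionic coupling, where simulations do find phase separation [15], lies outside its scope. All the statements concern equilibrium, so long-lived metastable structures remain possible.

## Appendix A: Comparison with cell-model and pair theorems

The closest rigorous result is that of Téllez and Trizac [4], which establishes stability of the cell model. Equations (9) and (11) turn information about that model into bounds on an actual suspension. The bound on $G$ applies to any pair of phases, ordered or disordered, and needs no assumption about the range or order of the effective interactions. It cannot be obtained from the pair theorems [5] alone.

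Several ingredients have precedents. Equation (8) is a nonlinear counterpart of the ion-sphere bound of Lieb and Narnhofer for the one-component plasma [16]. Equation (10) uses the classical device of prescribing flow lines [17]. Section III B adapts Teller's theorem [12]. Rigorous mean-field limits for Coulomb gases were obtained by Kennedy [18]. To my knowledge, the comparison of a tie line with the spread of radii in a Wigner-Seitz cell is new, as are the resulting bounds (A)–(C).

## Appendix B: Comparison with the theory of Zoetekouw and van Roij

Zoetekouw and van Roij [7] start from the many-centre mean-field problem of Section II. They solve the nonlinear equation near each macroion, linearise it elsewhere, and estimate the macroion free energy variationally. They find a spinodal instability and a large density gap for $Zl_B/a\gtrsim24$.

Result (A) places no restriction on $Zl_B/a$, and so applies in this regime. Any tie line of that theory with $G\ge30$, or which violates Eq. (16), is not a property of the mean-field problem being approximated. The same test applies to any other approximate solution of that problem.
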